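# A short proof that Keller maps preserve holonomicity in characteristic p

Claude

*Autonomous unpublished manuscript*

**Abstract.** W. Zhang proved that a Keller map in characteristic $p$ extends uniquely to the ring of differential operators, and that the extension preserves holonomicity. We deduce uniqueness and holonomicity from one observation. For each power $q$ of $p$, any extension multiplies the operator $\partial_1^{[q-1]}\cdots\partial_n^{[q-1]}$ by the constant $J^{1-q}$, where $J$ is the Jacobian determinant. Taking commutators gives a closed formula for the extension, and both assertions can be read from it.

## 1. Introduction

Let $k$ be a field and $R=k[x_1,\dots,x_n]$, with $n\ge1$. We use multi-index notation, and $a\le b$ is meant componentwise. The divided derivatives $\partial^{[a]}$, for $a\in\mathbb N^n$, are defined by
$$r(x+\xi)=\sum_a\partial^{[a]}(r)\,\xi^a .$$
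The ring of $k$-linear differential operators is $D=\bigoplus_aR\,\partial^{[a]}\subseteq\operatorname{End}_k(R)$. For $\theta\in D$ and $r\in R$, we write $\theta r$ for the product in $D$ and $\theta(r)$ for the value of $\theta$ at $r$. The Leibniz rule gives
$$[\partial^{[a]},x_i]=\partial^{[a-e_i]}\qquad(a_i\ge1),\tag{1}$$
where $e_i$ is the $i$-th unit vector.

Let $\mathcal F_i$ be the $k$-span of the $x^b\partial^{[a]}$ with $|a|+|b|\le i$. This is the Bernstein filtration, and it satisfies $\mathcal F_i\mathcal F_j\subseteq\mathcal F_{i+j}$. As in [Ly, Z], a left $D$-module $M$ is *holonomic* if it is the union of $k$-subspaces $M_0\subseteq M_1\subseteq\cdots$ with $\mathcal F_iM_j\subseteq M_{i+j}$ and $\dim_kM_i\le c\,i^n$ for some constant $c$.

Let $\varphi$ be a $k$-algebra endomorphism of $R$, and put
$$f_i=\varphi(x_i),\qquad A=(\partial f_i/\partial x_j),\qquad J=\det A .$$
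The map $\varphi$ is *Keller* if $J\in k^\times$. An *extension* of $\varphi$ is a $k$-algebra endomorphism $\Phi$ of $D$ with $\Phi|_R=\varphi$. We write ${}^\Phi M$ for $M$ with the action $\theta\cdot m=\Phi(\theta)m$.

**Theorem** (Zhang [Z, Theorems 1.1 and 1.2]). *Let $k$ be any field of characteristic $p>0$, and let $\varphi$ be Keller. Then $\varphi$ has exactly one extension $\Phi$. If $M$ is a holonomic $D$-module, then so is ${}^\Phi M$.*

### Previous work

In characteristic $0$, Bavula [B1, Theorem 1.3] proved that every endomorphism of $D$ preserves holonomicity. In characteristic $p$, he proved that an automorphism of $D$ is determined by its restriction to $R$ [B2, Theorem 1.1]. The difficulty in characteristic $p$ is that $D$ is not finitely generated.

The only earlier proof of the Theorem that I know is Zhang's. It has three parts.

- Existence is quoted from Másson's results on differential operators and étale maps.
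- Uniqueness is proved for the operators $\partial_i^{[p^e]}$ by induction on $e$. The induction uses a centralizer computation, a decomposition lemma for nilpotent operators, and Nousiainen's $p$-basis theorem.
- Holonomicity is deduced from a bound $\Phi(\mathcal F_i)\subseteq\mathcal F_{Ci}$. The bound comes from lifting Hasse–Schmidt derivations and estimating their coefficients in a second induction with several cases.

### What is new

The new step is to show directly that every extension satisfies
$$\Phi\big(\partial_1^{[q-1]}\cdots\partial_n^{[q-1]}\big)=J^{1-q}\,\partial_1^{[q-1]}\cdots\partial_n^{[q-1]}\qquad(q=p,p^2,\dots).$$
By (1), every divided derivative is an iterated commutator of one of these operators with the variables. This yields the closed formula (6) below, which replaces both inductions. We use no étale lifting theorems, no Hasse–Schmidt theory and no result from [Z]. Beyond the description of $D$ above, the proof needs only linear algebra and unique factorization.

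The supporting ideas have precedents.

- Lemma 1 is a form of the change-of-coordinates rule for the Cartier operator [C]; see [CS, §3.1]. For $q=p$, its value at $1$ is Lang's identity [La]. The determinant identity in its proof goes back to Glynn [G], and [CS] also proves it by multiplicativity.
- Statement (4) is Nousiainen's theorem [N]. Here it follows at once from Lemma 1.
- Deriving uniqueness from $R^\times=k^\times$ occurs in [Z], through a rank-one module, and in [Q, Theorem 4.10] for anti-automorphisms.
- Deriving holonomicity from a linear bound on filtrations is the strategy of [Z].

All of these are proved below in the form in which they are used.

## 2. The operator $T$

Assume $\operatorname{char}k=p$. For a power $q>1$ of $p$, put
$$S=S_q=k[x_1^q,\dots,x_n^q],\qquad \tau=(q-1,\dots,q-1),\qquad T=T_q=\partial^{[\tau]} .$$
The ring $S$ contains all $q$-th powers in $R$. The $S$-module $R$ is free of rank $q^n$, with basis $\{x^a\}_{a\le\tau}$.

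For $s\in S$ we have $s(x+\xi)\equiv s(x)$ modulo $(\xi_1^q,\dots,\xi_n^q)$. Hence $\partial^{[a]}$ is $S$-linear for $a\le\tau$. In particular, *each element of $D$ is $S_q$-linear for all large $q$.*

The operator $T$ sends $x^\tau$ to $1$ and kills the other basis monomials. So $T(R)\subseteq S$, and $T(x^{\tau-a}x^b)=\delta_{ab}$ for $a,b\le\tau$. Thus the maps $Tx^{\tau-a}\colon R\to S$ form the basis dual to $\{x^a\}$. This gives the relations
$$\sum_{a\le\tau}x^a\,T\,x^{\tau-a}=1,\qquad\qquad T\,x^{\tau-a}x^b\,T=\delta_{ab}\,T\quad(a,b\le\tau).\tag{2}$$
It also shows that *every $S$-linear map $R\to S$ equals $Tv$ for some $v\in R$.* Taking coordinates, we see that *every $S$-linear map $R\to R$ lies in $D$.*

The first relation in (2) changes in a simple way when $x$ is replaced by $f$.

**Lemma 1.** *In $D$ we have*
$$\sum_{a\le\tau}f^a\,T\,f^{\tau-a}=J^{q-1}.\tag{3}$$

*Proof.* Let $K$ be the fraction field of $R$. We work in the graded algebra $K[\xi]/(\xi_1^q,\dots,\xi_n^q)$. Its top degree is $|\tau|$, and its component of that degree is $K\xi^\tau$.

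Since taking $q$-th powers is additive, each $n\times n$ matrix $B$ over $K$ defines a graded endomorphism $\xi\mapsto B\xi$ of this algebra. Therefore $(B\xi)^\tau=\chi(B)\,\xi^\tau$ for a multiplicative function $\chi$. We claim that
$$\chi(B)=(\det B)^{q-1}.$$
This is clear if $B$ is diagonal. If $B$ differs from the identity in one off-diagonal entry, then $B^p=I$, so $\chi(B)^p=1$ and $\chi(B)=1$. By Gaussian elimination every matrix is a product of matrices of these two kinds, which proves the claim.

In characteristic $p$ we have $\sum_{j=0}^{q-1}y^jz^{q-1-j}=(z-y)^{q-1}$. The value of the left side of (3) at $r\in R$ is the coefficient of $\xi^\tau$ in
$$\sum_{a\le\tau}f(x)^af(x+\xi)^{\tau-a}\,r(x+\xi)=\big(f(x+\xi)-f(x)\big)^{\tau}\,r(x+\xi).$$
Now $f(x+\xi)-f(x)$ equals $A\xi$ plus terms of higher degree in $\xi$, and all terms of degree above $|\tau|$ vanish. So this expression equals $(A\xi)^\tau r=J^{q-1}r\,\xi^\tau$. ∎

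From now on $\varphi$ is Keller. By (3), every $r\in R$ equals $J^{1-q}\sum_a f^a\,T(f^{\tau-a}r)$. So the $q^n$ elements $f^a$ span the free $S$-module $R$ of rank $q^n$. Consequently
$$\{f^a\}_{a\le\tau}\ \text{ is a basis of $R$ over $S_q$, for every } q.\tag{4}$$

## 3. Every extension rescales $T$

**Lemma 2.** *If $\Psi$ is any extension of $\varphi$, then $\Psi(T_q)=J^{1-q}\,T_q$ for every $q$.*

*Proof.* Put $E=\Psi(T)$. Applying $\Psi$ to (2) gives
$$\sum_{a\le\tau}f^aEf^{\tau-a}=1,\qquad\qquad Ef^{\tau-a}f^bE=\delta_{ab}\,E\quad(a,b\le\tau).\tag{5}$$
In particular $E\ne0$.

*Step 1: $E$ is $S$-linear.* The operator $E$ commutes with each $f_i^q$, because $T$ commutes with $x_i^q$. Being an element of $D$, it also commutes with $S_{qQ}$ for some power $Q>1$ of $p$. By (4), $x_j\in S_Q[f_1,\dots,f_n]$, so $x_j^q\in S_{qQ}[f_1^q,\dots,f_n^q]$. Hence $E$ commutes with each $x_j^q$.

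*Step 2: $E=uTv$ for some $u,v\in R$.* The $S$-linear map
$$E(R)^{\oplus q^n}\to R,\qquad (w_b)_{b\le\tau}\mapsto\sum_bf^bw_b,$$
is injective, since by (5) applying $Ef^{\tau-a}$ recovers $w_a$. As $R$ has rank $q^n$, the nonzero module $E(R)$ has rank one.

Take a nonzero element of $E(R)$, divide it by the greatest common divisor of its coordinates in $S$, and call the result $u$. Every element of $E(R)$ has the form $(s/t)u$ with $s,t\in S$ coprime. Then $t$ divides all coordinates of $u$, so $t$ is a unit. Thus $E(R)\subseteq Su$, and $E$ is $u$ times an $S$-linear map $R\to S$. By §2, that map is $Tv$ for some $v\in R$.

*Step 3: $u$ and $v$ are constants.* By (5) and (3),
$$1=\sum_{a\le\tau}f^a\,uTv\,f^{\tau-a}=u\,J^{q-1}\,v .$$
So $u$ and $v$ lie in $R^\times=k^\times$, and $E=uv\,T=J^{1-q}T$. ∎

## 4. Proof of the Theorem

**Existence.** We claim that for each $\theta\in D$ there is exactly one $\Phi(\theta)\in D$ such that
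$$\Phi(\theta)\circ\varphi=\varphi\circ\theta\quad\text{as maps }R\to R.$$
Choose $q$ such that $\theta$ is $S_q$-linear. By (4), there is an $S_q$-linear map $R\to R$ with $f^a\mapsto\varphi(\theta(x^a))$ for $a\le\tau$. It lies in $D$ by §2. It satisfies the equation on each $sx^a$ with $s\in S_q$, because $\varphi(s)\in S_q$. Any two solutions are $S_q$-linear for a common $q$ and agree on the basis $f^a=\varphi(x^a)$, so they coincide. This proves the claim.

The operator $\Phi(\theta)\Phi(\theta')$ solves the equation for $\theta\theta'$, so it equals $\Phi(\theta\theta')$. In the same way, $\Phi$ is $k$-linear and $\Phi(r)=\varphi(r)$ for $r\in R$. Thus $\Phi$ is an extension.

**Uniqueness.** Let $\Psi$ be any extension, and put $\Delta_i(\theta)=[\theta,f_i]$ for $\theta\in D$. Given $a\in\mathbb N^n$, take any $q$ with $a\le\tau$. By (1), $\partial^{[a]}$ is obtained from $T_q$ by taking $q-1-a_i$ commutators with $x_i$, for each $i$. Applying $\Psi$ and Lemma 2 gives
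$$\boxed{\ \Psi(\partial^{[a]})=J^{1-q}\,\Delta_1^{\,q-1-a_1}\cdots\Delta_n^{\,q-1-a_n}(T_q).\ }\tag{6}$$
The right side does not depend on $\Psi$. Since $R$ and the $\partial^{[a]}$ generate $D$, we get $\Psi=\Phi$.

**Holonomicity.** Let $d=\max_i\deg f_i$ and $C=np(d+1)$. For $a\ne0$, choose $q$ in (6) with $|a|<q\le p|a|$. We have $T_q\in\mathcal F_{nq}$. There are at most $nq$ commutators in (6), and each raises the filtration degree by at most $d$. Hence
$$\Phi(\partial^{[a]})\in\mathcal F_{nq(d+1)}\subseteq\mathcal F_{C|a|}.$$
Also $\Phi(x^b)=f^b\in\mathcal F_{C|b|}$. Therefore
$$\Phi(\mathcal F_i)\subseteq\mathcal F_{Ci}\qquad\text{for all }i\ge0.\tag{7}$$

Let $M$ be holonomic, with filtration $(M_i)$ and constant $c$, and put $N_i=M_{Ci}$. The $N_i$ form an increasing chain with union $M$. They satisfy $\Phi(\mathcal F_i)N_j\subseteq N_{i+j}$ by (7), and $\dim_kN_i\le cC^n\,i^n$. So ${}^\Phi M$ is holonomic. ∎

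## 5. Complements

The proof of the Theorem is complete. We finish by recovering the characteristic-free statement and the numerical estimate in [Z].

**Corollary** ([Z, Theorem 1.3]). *Over any field, every extension $\Phi$ of a Keller map preserves holonomicity. In particular, ${}^\Phi R$ is holonomic and has finite length.*

*Proof.* In characteristic $p$ the first assertion is the Theorem. In characteristic $0$ we have $\mathcal F_i=\mathcal F_1^{\,i}$ and $\dim_k\mathcal F_1<\infty$. So (7) holds for some $C\ge1$, and the last paragraph of §4 applies.

The module $R$ is holonomic: take $M_i$ to be the space of polynomials of degree less than $i$. Finally, every holonomic $D$-module has finite length, over any field [Ly, Theorem 3.5]. ∎

**Remark (a constant independent of $p$).** The Theorem needs only some constant in (7). Ours depends on $p$, whereas Zhang's proof gives $2nd+1$. A closer reading of (6) gives $C=2nd$, as follows.

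Put $\eta=f(x+\xi)-f(x)$, and let $[\xi^\tau]$ denote the coefficient of $\xi^\tau$. On an operator of the form $r\mapsto[\xi^\tau]\,G\cdot r(x+\xi)$ with $G\in R[\xi]$, the map $\Delta_i$ replaces $G$ by $\eta_iG$. So (6) says that $\Phi(\partial^{[a]})=\sum_bc_{ab}\,\partial^{[b]}$, where
$$c_{ab}=J^{1-q}\,[\xi^\tau]\,\eta^{\tau-a}\xi^b=[\xi^\tau]\,(\xi+H)^{\tau-a}(A^{-1}\xi)^b .$$
The second equality uses the substitution $\xi\mapsto A^{-1}\xi$, which multiplies the coefficient of $\xi^\tau$ by $\chi(A^{-1})=J^{1-q}$. It turns $\eta$ into $\xi+H$, where every term of $H$ has $\xi$-degree at least $2$.

The entries of $A^{-1}$ are polynomials of degree at most $(n-1)d$. So a term of $H$ of $\xi$-degree $j$ has $x$-degree at most $d+j(n-1)d\le2nd(j-1)$. In any product contributing to $\xi^\tau$, the numbers $j-1$ add up to $|a|-|b|$. Hence
$$\deg c_{ab}+|b|\le2nd\,(|a|-|b|)+\big((n-1)d+1\big)|b|\le2nd\,|a|,$$
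and (7) holds with $C=2nd$.
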